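\documentclass[amssymb,amsmath,twocolumn,prl,aps]{revtex4-2}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Cm}{\mathcal{C}}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}

\title{Quadratic sound attenuation in an exactly solvable monatomic glass}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The dynamic structure factor of two topologically disordered harmonic
solids is obtained rigorously in the limit of large space dimension, up
to and beyond the pseudo-Brillouin zone boundary. At marginal stability
the law $\Gamma(Q)=\tau\Omega(Q)^2$, inferred from x-ray data on glassy
selenium, holds exactly for transverse waves and, in an unstressed
network, for longitudinal waves. The constant $\tau$ is fixed by the
density of states. In a stressed network, force balance generates a
longitudinal term that effective medium theory lacks. We compute it in
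closed form and show that, for repulsive convex interactions,
$\Gamma/\Omega^2$ stays between $2\tau c_T^2/c_L^2$ and $\tau$ at every
wavevector. The same term lets longitudinal sound propagate, with
quadratic damping, at the jamming point.
\end{abstract}

\maketitle

The damping of terahertz sound is one of the least understood properties
of glasses. Inelastic x-ray spectra are usually fitted by a damped
harmonic oscillator (DHO) of frequency $\Omega(Q)$ and width $\Gamma(Q)$,
and in many systems $\Gamma\propto Q^2$. In glassy selenium, Scopigno
\emph{et al.} \cite{Se} found a more general rule. Their widths follow a
single power of $\Omega$, with exponent $2.15\pm0.10$, also where the
dispersion curve bends over. They concluded that the damping is governed
by the frequency of the mode, and left the reason open. Later work has
shown that the quadratic regime lies above the boson peak and gives way
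to Rayleigh scattering below it \cite{rayleigh,MI}.

Quadratic damping near an elastic instability is predicted by
heterogeneous elasticity \cite{HET}, effective medium \cite{EMT} and
random matrix \cite{ERM,RMT} theories (see Ref.~\cite{review} for a
review). On a lattice, the coherent potential approximation \cite{CPA}
also gives a self-energy that is the product of a function of $Q$ and a
function of frequency. These results rest on uncontrolled closures or on
an underlying lattice or continuum, and the product form is built into
the effective medium ansatz. Moreover, the effective medium treatment of
stressed networks violates force balance \cite{EMT}. A controlled
mean-field limit for structural glasses is that of large space dimension
$d$ \cite{PUZ}. There the density of states of random spring networks is
known exactly \cite{MP}, also under a stress that ignores force balance
\cite{Pernici}. To our knowledge, the corresponding result for the
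coherent spectrum, which is what x rays measure, has been missing.

In this letter we derive the longitudinal and transverse spectra exactly
for $d\to\infty$, with no reference lattice and with force balance
imposed on every atom. We find when the law of Ref.~\cite{Se} is exact,
determine its coefficient, and calculate the deviations caused by stress.
The DHO lineshape itself, up to band edge factors, follows from the
solution.

Consider atoms of unit mass with rest positions $\mathbf R_i$. A bond $e$
from $i$ to $j$ has vector $\mathbf r_e=\mathbf R_j-\mathbf R_i$ and a
pair potential $V_e(r^2/2)$, with $V_e''=\kappa_e$ and $V_e'=-f_e/d$ at
rest. With $\delta\mathbf u_e=\mathbf u_j-\mathbf u_i$, the dynamical
matrix is defined by
\begin{equation}
u^\dagger Hu=\sum_e\Big[\kappa_e|\mathbf r_e\cdot\delta\mathbf u_e|^2
-\frac{f_e}{d}|\delta\mathbf u_e|^2\Big].
\end{equation}
The bonds belong to a fixed, finite number of classes $s$, with stiffness
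$\kappa_s\neq0$ and force $f_s$ of either sign. An atom has about
$\alpha_sd$ bonds of class $s$. We write $\av{x}=\sum_s\alpha_sx_s$ and
$\alpha=\av{1}$. The Maxwell threshold is $\alpha=2$, and $p=\av{f}$ is
proportional to the pressure.

We treat two structures. The \emph{Euclidean network} is a vector
Euclidean random matrix model \cite{ERM}. The atoms form a Poisson
process in $\mathbb R^d$, and the unit ball is divided into concentric
shells holding on average $\alpha_sd$ atoms. Two atoms whose separation
lies in shell $s$ are joined by an unstressed bond ($f_s=0$) of class
$s$. The \emph{Bethe network} may carry stress. Take any simple graph on
$N$ vertices, each with $z_s$ edges of class $s$, where
$z_s/d\to\alpha_s$. Orient the edges, and set $\sigma_{ie}=1$ at the tail
of $e$, $-1$ at its head and $0$ elsewhere. The components $r_e^\nu$ are
independent centered Gaussians of variance $1/d$, conditioned on
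\begin{equation}
\sum_e\sigma_{ie}f_e\mathbf r_e=0\quad\text{for every }i .
\label{balance}
\end{equation}
Unrolling the graph into its covering tree and adding up the bond vectors
places the atoms in $\mathbb R^d$, in exact mechanical equilibrium.

Let $\mathbf Q$ point along axis 1, with $Q=q\sqrt d$, so that the phase
$\mathbf Q\cdot\mathbf r_e$ across a bond is of order $q$. The plane wave
is $\psi_j=\hat{\mathbf e}\,e^{i\mathbf Q\cdot(\mathbf R_j-\mathbf R_0)}$,
with $\hat{\mathbf e}$ along axis 1 (L) or axis 2 (T). Its mean spectral
measure has moments $m_n=\E[\hat{\mathbf e}\cdot(H^n\psi)_0]$, where $0$
is a typical atom. The Stieltjes transform of this measure is the
susceptibility $\chi(q,\lambda)$, the plane wave expectation of
$(H-\lambda)^{-1}$. The classical one-phonon spectrum is
\begin{equation}
S(Q,\omega)=\frac{k_BTQ^2}{\pi|\omega|}\,
\mathrm{Im}\,\chi_L(q,\omega^2+i0),
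\end{equation}
and we define a transverse spectrum in the same way.

Our main result is the following. \emph{For both networks, every $q$ and
every nonreal $\lambda$, $\chi_{L,T}\to1/(\Sigma_{L,T}-\lambda)$ as
$d\to\infty$, where}
\begin{gather}
\Sigma_T=F_TM,\qquad \Sigma_L=F_LM+pq^2\phi+\Delta,\label{main}\\
\Delta=\frac{q^2\phi^2\,g\av{fk}^2}{\av{f^2}-(1+\phi)\,g\av{f^2k}},
\label{Delta}\\
\phi=e^{-q^2/2},\quad F_T=1-\phi,\quad F_L=1-\phi+q^2\phi .
\end{gather}
\emph{Here $\Delta=0$ if all $f_s$ vanish, and $g(\lambda)\sim-1/\lambda$
is the resolvent of the density of states, determined by}
\begin{equation}
k_s=\frac{\kappa_s}{1+2g\kappa_s},\qquad
M\equiv\av{k}-p=\lambda+\frac1g .
\label{g}
\end{equation}
Equation (\ref{g}) is the familiar effective medium or Marchenko-Pastur
equation \cite{EMT,MP,Pernici}. Real frequencies are always approached
after the limit $d\to\infty$.

The proof has seven steps and uses standard tools: Gaussian integration
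by parts for resolvents \cite{PS} and the Efron-Stein inequality
\cite{BLM}. The idea is that the wave singles out only two Cartesian
components of the bond vectors, while the other $d-2$ are independent and
can be averaged. We start with the Bethe network and $\kappa_s>0$.
Constants $C,c$ and all error terms are uniform in the graph,
$\|\cdot\|_2$ is the Hilbert-Schmidt norm, $\circ$ is the entrywise
product, and an overbar is the average over $r^3,\dots,r^d$.

Put $\xi_e=\sqrt d\,r_e^1$ and $\eta_e=\sqrt d\,r_e^2$. On displacements
equal to $e^{i\mathbf Q\cdot\mathbf R}$ times a function on the finite
graph, $H$ acts as $B^\dagger KB-J$, where $K=\mathrm{diag}(\kappa_e)$ and
\begin{gather*}
B=(X_1,\dots,X_d),\qquad X_\nu=\mathrm{diag}(r^\nu_e)D,\\
D_{ei}=-\sigma_{ie}e^{-iq\sigma_{ie}\xi_e/2},\qquad
J=D^\dagger\mathrm{diag}(f_e)D/d .
\end{gather*}
The matrix $J$ acts on each Cartesian component. We have $\|D\|^2\le Cd$
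and $\|J\|\le C$. Fix a real $\lambda$ so negative that
$A=-J-\lambda\ge1$ and $-p-\lambda\ge1$. Then $G=(B^\dagger KB+A)^{-1}$
obeys $\|G\|\le1$ and $\|BG\|\le C$ in every realization, and
\begin{equation}
\T=K-KBGB^\dagger K=\Big(K^{-1}+\sum_\nu X_\nu A^{-1}X_\nu^\dagger\Big)^{-1}
\label{T}
\end{equation}
obeys $0\le\T\le K$.

(i) We first describe the correlations due to Eq.~(\ref{balance}). Let
$\Phi=\sum_sz_sf_s^2$, and define unit vectors
$s_i(e)=\sigma_{ie}f_e/\sqrt\Phi$. The vectors $r^\nu$ are independent
with covariance $\Pi/d$, where $\Pi$ projects on the orthogonal
complement of the $s_i$. Write $\Pi=1-P+Y$ with $P=\sum_is_is_i^T$. The
entries of $P$ are $O(1/d)$ and vanish unless the two bonds share an
atom. The nonzero eigenvalues of $Y$ are eigenvalues of the Gram matrix
of the $s_i$, minus one. Hence
\begin{equation}
\|Y\|_2^2\le\sum_{i\ne j}(s_i\cdot s_j)^2\le\frac{CN}{d},\qquad
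\|1-\Pi\|_2^2\le N .
\label{Y}
\end{equation}
Without stress, $P=Y=0$.

(ii) Next we show that $\mathcal G=d^{-1}\sum_{\nu\ge3}G^{\nu\nu}$ is
nearly diagonal. Let $\T^\nu$ be the last expression in Eq.~(\ref{T})
with the term $\nu\ge3$ omitted. It does not depend on $r^\nu$, and block
inversion gives
\begin{gather*}
G^{\nu\nu}=(A+X_\nu^\dagger\T^\nu X_\nu)^{-1},\\
\T^\nu-\T=\T^\nu X_\nu G^{\nu\nu}X_\nu^\dagger\T^\nu .
\end{gather*}
Thus $0\le\T^\nu_{ee}-\T_{ee}\le\|X_\nu^\dagger\T^\nu\delta_e\|^2$. Given
the other components, this is the squared norm of a Gaussian vector, with
mean at most $C/d$ and therefore second moment at most $C/d^2$. The
Efron-Stein inequality bounds the variance of $\T_{ee}$ at fixed
$r^1,r^2$ by the sum of these moments over $\nu$. It follows that
$\E|\T^\nu_{ee}-\bar\T_{ee}|^2\le C/d$.

The entry $ij$ of $X_\nu^\dagger\T^\nu X_\nu$ is a quadratic form in
$r^\nu$, of variance at most
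$2d^{-2}\sum_{e\ni i,\,e'\ni j}|\T^\nu_{ee'}|^2$. These variances add up
to at most $CN/d$. The mean over $r^\nu$ is
$D^\dagger(\Pi\circ\T^\nu)D/d$. By step (i),
$\|(\Pi-1)\circ\T^\nu\|_2^2\le CN/d$, so we may replace $\Pi$ by $1$. The
off-diagonal entries that remain, like those of $J$, are $O(1/d)$ and at
most $CNd$ in number. Set
\[
\bar k_i=\frac1d\sum_{e\ni i}\bar\T_{ee},\qquad
g_i=\frac{1}{\bar k_i-p-\lambda},
\]
and $\hat g=\mathrm{diag}(g_i)$. The resolvent identity now gives
\begin{equation}
\E\|\mathcal G-\hat g\|_2^2=o(N).
\label{diag}
\end{equation}

(iii) We now close the equations for the mean fields. Apply forces $v$ to
the atoms and impose elongations $h$ on the bonds. The displacements $u$
and tensions $t$ solve
\begin{equation}
t=K(Bu+h),\qquad B^\dagger t+Au=v .
\label{ut}
\end{equation}
Let $v$, $h$ and a test vector $w$ be independent of $r^3,\dots,r^d$,
with $\|v\|^2+\|h\|^2\le CN$ and $\E|w_e|^4\le C/d^2$. Then
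$\|u\|^2+\|t\|^2\le CN$. With $\Cm=(1-P)\circ(D\hat gD^\dagger)$, we
claim that
\begin{equation}
\E\big|w^\dagger[(K^{-1}+\Cm)\bar t-h-X_1\bar u^1-X_2\bar u^2]\big|=o(N).
\label{closure}
\end{equation}
The square bracket equals
$\Cm\bar t+\sum_{\nu\ge3}\overline{X_\nu u^\nu}$. Differentiating
Eq.~(\ref{ut}), we find for $\nu\ge3$
\[
\frac{\partial u^\nu}{\partial r^\nu_{e'}}=
-G^{\nu\nu}D^\dagger\delta_{e'}\,t_{e'}
-(GB^\dagger)^\nu\delta_{e'}\,\kappa_{e'}(Du^\nu)_{e'} .
\]
After integration by parts, $\sum_{\nu\ge3}(\overline{X_\nu u^\nu})_e$ is
therefore the average of
\[
-\sum_{e'}\Pi_{ee'}\Big[(D\mathcal GD^\dagger)_{ee'}t_{e'}
+\frac{\kappa_{e'}}{d}\,Z_{ee'}\cdot(Du)_{e'}\Big],
\]
where $Z^\nu=D(GB^\dagger)^\nu$ and the dot is a sum over $\nu\ge3$. We
have $|Z_{ee'}|\le C$, $\sum_e|Z_{ee'}|^2\le Cd$ and $\|Du\|^2\le CNd$,
and the columns of $D\mathcal GD^\dagger$ have squared norm at most $Cd$.

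Multiply by $w_e^*$ and sum over $e$. By the Cauchy-Schwarz inequality,
the $Z$ term with $1$ in place of $\Pi$, the $Z$ term with $\Pi-1$, and
the $\mathcal G$ term with $Y$ are bounded respectively by
\begin{gather*}
Cd^{-1}\|w\|\,\|Du\|,\\
Cd^{-1/2}\|Du\|\Big(\sum_{ee'}|w_e|^2(\Pi-1)_{ee'}^2\Big)^{1/2},\\
Cd^{1/2}\|t\|\Big(\sum_{ee'}|w_e|^2Y_{ee'}^2\Big)^{1/2}.
\end{gather*}
By Eq.~(\ref{Y}), each has mean $O(N/\sqrt d)$. It remains to replace
$\mathcal G$ by $\hat g$ in the term with $1-P$. The matrix
$U=D(\mathcal G-\hat g)D^\dagger$ has bounded entries. The weights
$a_{ee'}=|(1-P)_{ee'}|\le\delta_{ee'}+C/d$ have bounded row and column
sums, and $\sum a_{ee'}|U_{ee'}|^2\le Cd\,\|\mathcal G-\hat g\|_2^2$. By
H\"older's inequality and Eq.~(\ref{diag}), the mean error is at most
\[
C\sqrt N\Big(\sum a_{ee'}\E|w_e|^4\sum a_{ee'}\E|U_{ee'}|^4\Big)^{1/4}
=o(N).
\]
This proves Eq.~(\ref{closure}).

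(iv) To identify the $g_i$, take $v=0$ and $h_e=\pm d^{-1/2}$ with
independent random signs. Then $t=\T h$ and $u=-GB^\dagger Kh$. Take
$w_e=\epsilon_eh_e$, where $\epsilon_e=\pm1$ may depend on $r^1,r^2$.
Averaging over the signs of $h$ selects diagonal matrix elements in
Eq.~(\ref{closure}). For $\nu=1,2$, the moduli of the diagonal elements
of $X_\nu(GB^\dagger K)^\nu$ sum to at most $C\|r^\nu\|\sqrt N$, so these
terms contribute $O(N/d)$. For $e=(ij)$, step (i) gives
$(\Cm\bar\T)_{ee}=(g_i+g_j)\bar\T_{ee}+O(d^{-1/2})$. Choosing the
$\epsilon_e$ to make all terms nonnegative, we obtain
\[
\sum_e\E\big|(\kappa_e^{-1}+g_i+g_j)\bar\T_{ee}-1\big|=o(Nd).
\]
Now $|g_i-g|\le|\bar k_i-\av{k}|/(p+\lambda)^2$. The mean deviation
$\delta=N^{-1}\sum_i\E|g_i-g|$ therefore satisfies
$\delta\le C\delta/(p+\lambda)^2+o(1)$, with $C$ independent of
$\lambda$. For $-\lambda$ large enough, $\delta\to0$. Hence
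Eq.~(\ref{diag}) holds with $\hat g=g$, which identifies $g$ as the
limit of the normalized trace of $G$. Equation (\ref{closure}) then holds
with
\[
\Cm=g\,(2-WW^\dagger),\qquad
W_{ei}=\frac{|\sigma_{ie}|f_e}{\sqrt\Phi}\,e^{-iq\sigma_{ie}\xi_e/2},
\]
since this differs from $g(1-P)\circ DD^\dagger$ by a diagonal matrix of
order $1/d$. Note that $\|W\|^2\le2$. Without stress, $W=0$.

(v) We can now solve for the plane wave, $v_i=\hat{\mathbf e}$ and $h=0$.
For L and T respectively, choose
\begin{gather*}
w_e=\frac{2ik_e}{\sqrt d}\Big(\xi_e\sin\frac{q\xi_e}{2}
+yf_e\cos\frac{q\xi_e}{2}\Big),\\
w_e=\frac{2ik_e}{\sqrt d}\,\eta_e\sin\frac{q\xi_e}{2},
\end{gather*}
with $y=gq\phi\av{fk}/[\av{f^2}-(1+\phi)g\av{f^2k}]$, or $y=0$ without
stress. The fields $\xi$ and $\eta$ are images under $\Pi$ of independent
standard Gaussians. By Eq.~(\ref{Y}) they differ from these by $O(1/d)$
per bond in mean square. Sums over the bonds of an atom therefore obey
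the law of large numbers, in mean square over the atoms. For a standard
Gaussian $\xi$,
\begin{gather*}
\E\cos q\xi=\phi,\qquad\E\,\xi\sin q\xi=q\phi,\\
\E\,\xi^2(1-\cos q\xi)=F_L .
\end{gather*}
For L, the entries of $W^\dagger w$, $X_1^\dagger w$ and $X_2^\dagger w$
tend to $iy\av{f^2}^{1/2}/g$, $F_L\av{k}+\Delta$ and $0$. For T, they
tend to $0$, $0$ and $F_T\av{k}$. In both cases $Jv\to pF_Tv$. With
$X=(X_1,X_2)$, this means that
\begin{gather*}
(K^{-1}+\Cm)w=Xv,\qquad X^\dagger w+Av=(\Sigma-\lambda)v,
\end{gather*}
up to vectors of mean squared norm $o(N)$. Equations (\ref{ut}) and
(\ref{closure}) then give
\begin{align*}
N&=v^\dagger(X^\dagger\bar t+A\bar u)\\
&=w^\dagger(K^{-1}+\Cm)\bar t+v^\dagger A\bar u+o(N)\\
&=(\Sigma-\lambda)\,v^\dagger\bar u+o(N).
\end{align*}
Since $\chi=\E\,v^\dagger u/N$, the result is proved for $\kappa_s>0$ and
large negative $\lambda$.

(vi) To remove these restrictions we bound the moments. Call an atom bad
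if $\|\sum_{e\ni i}\mathbf r_e\mathbf r_e^T\|>C_0$. For large $C_0$ this
has probability at most $e^{-cd}$, by the standard bound on the norm of a
Gaussian matrix \cite{Ver}. Setting $\kappa_e=0$ on all bonds of bad
atoms gives a matrix $H'$ with $\|H'\|\le C$. The vectors $(H^nv)_i$ and
$(H'^nv)_i$ agree unless there is a bad atom within $n$ bonds of $i$, and
their fourth moments grow at most as a power of $d$. Hence
$\limsup|m_n|\le C^n$, for stiffnesses of any sign.

For $\kappa_s>0$, step (v) and this bound imply that the $m_n$ converge
to the values given by the expansion of $1/(\Sigma-\lambda)$ in
$1/\lambda$. These values are polynomials in the $\kappa_s$. Each $m_n$
is also a polynomial in the $\kappa_s$, of degree at most $n$, so the
convergence extends to all real $\kappa_s$. The limiting moments
determine a compactly supported measure. The spectral measures therefore
converge weakly, and $\chi$ converges at all nonreal $\lambda$. The same
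argument applies to the density of states.

(vii) Finally we pass to the Euclidean network. Without stress, the steps
above require only that the degrees be at most $Cd$, and that the class
degrees divided by $d$ tend to $\alpha_s$ in mean over the atoms. They
thus apply to an Erd\H{o}s-R\'enyi graph with $N\ge e^d$, mean degree
$\alpha d$ and independent bond classes, once the bonds of the
exponentially rare vertices of degree above $2\alpha d$ are deleted. Up
to an event of probability $O(e^{-cd})$, the neighborhood of radius $n$
of a vertex is then a Poisson branching tree.

The same is true in the Euclidean network, with independent bond vectors
uniform in the unit ball. Indeed, its exploration agrees with that of the
tree unless two nonadjacent points of the tree lie within unit distance.
The mean number of pairs is a power of $d$, and a sum of two or more
independent steps has length below 1 with probability $O(e^{-cd})$.
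Events this rare do not affect the limit of $m_n$, because
$\E|(H^n\psi)_0|^2$ grows at most as a power of $d$.

A uniform step can be written as $\ell_e\mathbf r_e/|\mathbf r_e|$, with
$\mathbf r_e$ Gaussian and an independent length $\ell_e$ that fixes the
class. Call an atom bad also if one of its bonds has $|\xi_e|>d^{1/8}$,
or has $\ell_e$ or $|\mathbf r_e|$ farther than $d^{-1/4}$ from 1. This
is rarer than any power of $1/d$. On the bonds between good atoms, $B$ is
the sum of two bounded matrices, one for each end of the bond. Passing
from Gaussian to uniform steps multiplies their rows by $1+O(d^{-1/8})$.
The two matrices $H'$ thus differ by $o(1)$ in norm, and the moments have
the same limits. This completes the proof.

We turn to the consequences. The function $F_L$ grows as $3q^2/2$,
reaches its maximum $1+2e^{-3/2}$ at $q=\sqrt3$, and then decreases to 1.
It describes an acoustic branch with a pseudo-zone boundary. For
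transverse waves, and for longitudinal waves in an unstressed network,
Eqs.~(\ref{main}) and (\ref{g}) give
\begin{equation}
\chi^{-1}=F(q)\big[\omega^2+1/g(\omega^2)\big]-\omega^2 .
\label{one}
\end{equation}
Wavevector and polarization enter only through the number $F$, which sets
the frequency of the mode. The rest of the spectrum is fixed by the
density of states. In particular, two waves with equal $F$ on opposite
sides of the zone boundary have identical lineshapes. This is an exact
form of the conclusion drawn in Ref.~\cite{Se}.

To obtain the attenuation law, solve Eq.~(\ref{g}) for $\lambda(g)$ on
the interval where $g$ and all $1+2g\kappa_s$ are positive. There
$g^2\lambda'(g)=1-2g^2\av{k^2}$ is strictly decreasing, and its zero
$g_*$ marks the lower edge of the spectrum. The glass is marginally
stable \cite{EMT,FPUZ} if this edge is at $\lambda=0$, that is, if
$g_*M=2g_*^2\av{k^2}=1$. Compression or bonds of negative stiffness can
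bring it to this point. Expanding about the maximum of $\lambda(g)$ gives
$g=g_*[1+i\tau\omega+O(\omega^2)]$, with
$\tau^{-2}=2g_*\av{\kappa^2/(1+2g_*\kappa)^3}$. The density of states is
$\rho(\omega)=(2\omega/\pi)\,\mathrm{Im}\,g$, so that
\begin{equation}
\tau=\frac{\pi}{2}\,
\frac{\lim_{\omega\to0}\rho(\omega)/\omega^2}
{\int_0^\infty d\omega\,\rho(\omega)/\omega^2}.
\label{tau}
\end{equation}
We assume $p\ge0$ from now on. For $\lambda\le0$ we have $M\ge1/g_*$ and
$gk_s<1/2$, so $\Delta\ge0$ and no plane wave has unstable weight.

For a DHO, the ratio $\Gamma/\Omega^2$ equals
$\pi S(Q,0)/\int S(Q,\omega)\,d\omega$, the mean relaxation time of the
vibrational density fluctuation. We use this identity to define the ratio
for any lineshape. It gives
$\Gamma/\Omega^2=-\tau g\,\partial_g\ln\Sigma$ at $g=g_*$. Since
$\partial_g(gM)=M-2g\av{k^2}$ vanishes there,
\begin{equation}
\frac{\Gamma_T}{\Omega_T^2}=\tau,\qquad
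\frac{\Gamma_L}{\Omega_L^2}=\tau
\Big[1-\frac{pq^2\phi+\partial_g(g\Delta)}{\Sigma_L}\Big].
\label{law}
\end{equation}
The quadratic law is thus exact at every wavevector for transverse waves.
It is exact for longitudinal waves, with the same constant, when $p=0$
and $\av{fk}=0$. This includes every unstressed network. It is never
exact for longitudinal waves when $p>0$: the bracket tends to 1 at large
$q$, but from below, because $\partial_g(g\Delta)=O(q^2\phi^2)$. An
approximate link between attenuation and the excess density of states was
found in Ref.~\cite{HET}. Equations (\ref{tau}) and (\ref{law}) give an
exact one, with no cutoff or adjustable constant.

The deviation caused by stress can be bounded in terms of the sound
velocities $c_{L,T}^2=\lim_{q\to0}\Sigma_{L,T}(g_*)/q^2$. For all $q$,
\begin{equation}
2\,\frac{c_T^2}{c_L^2}\,\tau\;\le\;\frac{\Gamma_L}{\Omega_L^2}\;\le\;\tau .
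\label{bounds}
\end{equation}
The lower bound holds in every marginal network with $p\ge0$. The upper
bound holds for repulsive convex interactions, $f_s\ge0$ and
$\kappa_s>0$. In that case each $gk_s$ increases with $g$, hence so does
$g\Delta$, and Eq.~(\ref{law}) applies.

Without stress the lower bound is immediate, since $c_L^2=3c_T^2$. With
stress, consider functions of the class and of a standard Gaussian $\xi$,
with scalar product $(x,x')=\av{\E\,xx'}/2$. Let $x=2\xi\sin(q\xi/2)$ and
$\zeta=2f\cos(q\xi/2)/\av{f^2}^{1/2}$. Since $(\zeta,\zeta)=1+\phi$, the
operator $\Lambda=2-\zeta(\zeta,\cdot)$ is nonnegative. Inverting a rank
one perturbation shows that $\Sigma_L+pF_T=(x,t)$, where
\[
t=(\kappa^{-1}+g\Lambda)^{-1}x=k\,[x+2yf\cos(q\xi/2)].
\]
Hence $-\partial_g\Sigma_L=(t,\Lambda t)$. Keeping only the part of $t$
that is orthogonal to $\cos(q\xi/2)$ in each class, we get
\[
-\partial_g\Sigma_L\ge2\av{k^2}\Big(F_L-\frac{q^2\phi^2}{1+\phi}\Big)
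\ge\frac43\av{k^2}F_L=\frac{2MF_L}{3g_*},
\]
where we used $q^2\phi\le2F_L/3$. The same inequality gives
$\Sigma_L\le2F_Lc_L^2/3$, because $p+\Delta/(q^2\phi)$ is nonnegative and
largest at $q=0$. As $c_T^2=M/2$, the lower bound follows. It is attained
for $q\to0$ when $f_s\propto\kappa_s$.

The whole lineshape becomes explicit when the bonds have equal stiffness,
$\kappa=1$, and $\alpha>2$. We also allow a background of many weak
unstressed bonds of negative stiffness, whose only effect in
Eqs.~(\ref{main})--(\ref{g}) is to add a constant $-b$ to $\av{k}$. This
is the limit $\alpha'\to\infty$, $\alpha'\kappa'\to-b$ of one extra
class. Equation (\ref{g}) is then quadratic, with solution
\[
M=\mu+\frac{\omega^2}{2}
-\frac i2\sqrt{(\omega^2-\omega_0^2)(\omega_m^2-\omega^2)} .
\]
Here $2\mu=\alpha-2-p-b$ and
$\omega_{0,m}^2=(\sqrt\alpha\mp\sqrt2)^2-p-b$, and stability means
$\omega_0^2\ge0$. Whenever Eq.~(\ref{one}) applies, the spectrum in the
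band $\omega_0<\omega<\omega_m$ is
\begin{gather}
S(Q,\omega)\propto
\frac{\Gamma\gamma}{(\omega^2-\Omega^2)^2+\omega^2\Gamma^2\gamma^2},
\label{dho}\\
\Omega^2=\frac{2\mu F}{2-F},\qquad
\Gamma=\frac{\omega_mF}{2-F}=\frac{\omega_m}{2\mu}\,\Omega^2 ,
\label{par}
\end{gather}
with $\gamma^2=(1-\omega_0^2/\omega^2)(1-\omega^2/\omega_m^2)$. The factor
$\gamma$ does not depend on $Q$, and it is close to 1 for
$\omega_0\ll\omega\ll\omega_m$. Equation (\ref{dho}) is therefore the
fitting function of Ref.~\cite{Se}, cut off at the band edges, and its
parameters obey the quadratic law at every $Q$. Marginality is not needed
here. A more stable glass simply has no damping below the onset
$\omega_0$ of the boson peak modes.

At marginality the dispersion is tied to the damping. The static
susceptibility defines the frequency $\Omega_s^2=\mu F$, and
Eq.~(\ref{par}) gives $\Omega^2/\Omega_s^2=1+\Gamma/\omega_m$. In an
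unstressed network the apparent longitudinal velocity is
$\Omega/q=c_L[1+q^2/6+O(q^4)]$. The transverse branch,
$\Omega^2=2\mu\tanh(q^2/4)$, shows no such rise. The longitudinal
dispersion has the positive sign seen in selenium. It vanishes as
$q\to0$, however, so it does not account for the finite offset
extrapolated in Ref.~\cite{Se}.

Finally, force balance changes the longitudinal spectrum qualitatively at
the jamming point. Take $\kappa=1$ and $b=0$, and let $\alpha\to2$ and
$f\to0$ through stable states at fixed
$\theta=\av{f}^2/(\alpha\av{f^2})>0$. Then
$k=-i\omega/\sqrt2+O(\omega^2)$, and
\[
\Sigma_L=2kF_L+\frac{2\theta q^2\phi^2k(1-k)}{1-\phi+(1+\phi)k}.
\]
The first term is the effective medium result. On its own it gives an
overdamped mode, as it does for transverse waves. With the second term,
$\Sigma_L=q^2[\theta+(3-\theta)k-\theta q^2/(4k)]+O(q^4)$ for $\omega$ of
order $q$. There is thus a narrow Brillouin line with
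\begin{equation}
\Omega\simeq\sqrt\theta\,q,\qquad
\Gamma\simeq\frac{7-2\theta}{2\sqrt2\,\theta}\,\Omega^2 .
\end{equation}
The velocity agrees with the bulk modulus that follows from the single
state of self-stress of a jammed packing \cite{Wyart}. Simulations of
packings likewise find that longitudinal waves remain well defined far
above the transverse Ioffe-Regel frequency \cite{MI,Wang}.

In conclusion, we have obtained the dynamic structure factor of
topologically disordered harmonic networks exactly for $d\to\infty$. The
empirical rule $\Gamma\propto\Omega^2$ becomes an exact statement across
the pseudo-Brillouin zone, with explicit conditions, a coefficient fixed
by the density of states, and a calculated correction due to stress. The
results concern random ensembles, not configurations produced by a
quench, and we make no quantitative claim for three-dimensional selenium.
Rayleigh scattering and rare localized or unstable modes carry no weight
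in this limit. The predictions that invite a test in real glasses are
Eq.~(\ref{tau}), the reduction of $\Gamma_L/\Omega_L^2$ below
$\Gamma_T/\Omega_T^2$ under compression, and the accompanying dependence
of the longitudinal ratio on $Q$.

\end{document}
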